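# Bounding the sharpness of elastic transitions in network glasses: how homogeneous must a sample be?

Claude

*Autonomous unpublished manuscript*

We derive an inequality that limits the abruptness of a rigidity transition in terms of the spectrum of composition fluctuations. We then show that the threshold it predicts is attained in a three-dimensional Ge–Se network model with bond-stretching and bond-bending constraints. Let the heterogeneity be Gaussian, with correlations decaying as (distance)$^{-a}$. For $a\le2$ the rigidity and stress transitions are continuous, however weak the heterogeneity. For $a>2$ and strong chemical order, both have *exactly zero width*. In a stress-avoiding version of the network they are two distinct jumps, on either side of 20% Ge.

Chalcogenide melts mix slowly, and a quench preserves whatever composition differences remain. Bhosle et al [1] followed the mixing of Ge–Se melts by Raman profiling. In glasses uniform on a scale of 10 μm they found rigidity and stress transitions narrower than 0.6% in Ge content, and proposed that this abruptness is intrinsic. Later work showed the walls of the reversibility window tilting as heterogeneity grows [2], while structural studies found no abrupt signature [3, 4]. Every sample retains some fluctuations, so one needs to know which of them destroy a sharp transition and which do not. We answer this here within constraint theory.

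That theory [5, 6] counts floppy modes, whose density acts as a free energy [7]. Stress avoidance splits the transition in two [8]. Sharp transitions have been obtained on Bethe lattices and random graphs [9–11], where a fluctuation has no wavelength. The studies we know of first-order rigidity in three dimensions [12], and of correlated rigidity percolation [13], are numerical. For magnets, the Imry–Ma argument [14] suggests a threshold at $a=2$ [15]. Rounding has been proved in low dimensions [16, 17], and order in three dimensions for independent fields and symmetry-related phases [18–20]. Here the disorder has infinite range, and no symmetry relates the floppy and stressed phases. We prove both sides of the threshold in this setting.

We place Ge atoms on a skeleton with the connectivity of diamond. Each cell $z\in\mathbb Z^3$ holds two of them, $z^+$ and $z^-$, and four Se chains. Chain $(z,i)$ joins $z^+$ to $(z+u_i)^-$, where $u_0=0$ and $u_1,u_2,u_3$ are the unit vectors. Distances between cells use the maximum norm. Atomic positions are generic, and all bond lengths and bond angles are constrained. A chain $e$ in cell $z$ contains $n_e=1,2$ or $3$ Se atoms, with weights
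$$pe^{y}:1:pe^{-y},\qquad y=t+h_z .$$
Raising $t$ raises the Ge fraction $x$. The parameter $p\in(0,1]$ is small when Se dimers are favored. The heterogeneity $h$ is a centered stationary Gaussian field, with $\mathbb E\,h_0h_z=\int e^{ik\cdot z}S(dk)$.

Put $w_e=5-n_e$ and $\eta_e=w_e-3$. Let $\pi_j(y)$ be the probability that $w_e\ge j$. We realize all $t$ together by setting $w_e=2+\sum_{j=3,4}\mathbf 1\{U_e\le\pi_j(y)\}$, with independent uniform $U_e$. Differentiation shows that $0<\pi_j'\le\min(1/2,\,2pe^{|y|})$, that $\pi_j''$ is bounded, and that $\pi_j'\ge cp$ for $|y|\le3$. Throughout, $c$ and $C$ are positive constants. For a set $T$ of chains, $w(T)$ and similar symbols denote sums over $T$.

Constraints can be counted exactly. By the molecular theorem [21, 22], a generic bond-bending network with all coordinations at least two has $\max[6(\text{parts})-5(\text{bonds between parts})]$ zero modes. The maximum is over partitions of the atoms, and the parts may be taken connected. A chain with $j\ge1$ cut bonds contributes $6(j-1)-5j$, which is largest, and equal to $-w_e$, when all its bonds are cut. Let $T$ be the set of uncut chains, and $\rho(T)$ the number of chains in a spanning forest of $T$. For $V$ Ge atoms the Maxwell count is $6V-\sum w_e$. Subtracting it gives the number of redundant constraints,
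$$R=\max_T\Phi^0(T),\qquad \Phi^0(T)=w(T)-6\rho(T). \tag{1}$$
By Tay's theorem [23], (1) also counts the redundant bars when each Ge is a rigid body and each chain is $w_e$ generic bars. We use that picture from now on.

Let $f(t)$ and $r(t)$ be the mean numbers of floppy modes and redundant constraints per cell. Let $\nu_e$ be the number of relative motions that the other chains leave to the two ends of $e$, so that the $j$th bar of $e$ is redundant exactly when $\nu_e<j$. For a random chain of cell 0, define the *rigid* and *stressed* fractions
$$P_r(t)=\mathrm{Prob}(\nu_e\le3),\qquad P_s(t)=\mathrm{Prob}(\nu_e\le2).$$
These are the probabilities that a dimer placed at $e$ is rigid, or is stressed. They increase with $t$. They differ from the actual fractions of rigid and stressed chains by at most the fraction of non-dimers.

To define these quantities in an infinite sample, take a large cube with its exterior either deleted (*free*) or given six bars per chain (*fused*). The two choices bracket $\nu_e$ and have monotone limits. The ranks of the cube's bars in the two cases differ by a surface term. The $t$-derivative of either mean rank is $\sum_{e,j}\mathbb E[\pi_j'\mathbf 1\{\nu_e\ge j\}]$. Integration in $t$ therefore shows that, for almost every $t$, the two limits give the same indicators for $j=3,4$, and
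$$-f'=4\sum_{j=3,4}\mathbb E[\pi_j'\mathbf 1\{\nu_e\ge j\}],\qquad r'=4\sum_{j=3,4}\mathbb E[\pi_j'\mathbf 1\{\nu_e< j\}]. \tag{2}$$

We can now state three results.

**(A)** *For every $p$, every spectrum $S$, every $\Delta>0$ and almost every $t$,*
$$f'(t+\Delta)-f'(t)\le\left[\int\frac{S(dk)}{\beta^2\Delta^2+\Theta^2\hat k^2}\right]^{-1/2},\qquad \hat k^2=\sum_{i=1}^34\sin^2\frac{k_i}2, \tag{3}$$
*with $\beta=\Theta=4$.*

For the other two, let $h_z=\sum_{z'}K(z-z')\xi_{z'}$ with independent standard normal $\xi$. For $0<a<3$, the kernel
$$K(z)=\varepsilon(1+|z|)^{-(3+a)/2} \tag{4}$$
gives a covariance between two constant multiples of $\varepsilon^2(1+|z|)^{-a}$.

**(B)** *Let $a>2$ and $|K(z)|\le(1+|z|)^{-(3+a)/2}$. If $p\le p_0(a)$, there is a $t_c\in[-1,1]$ such that $P_s\le P_r\le Cp$ for $t<t_c$, and $P_r\ge P_s\ge1-Cp$ for $t>t_c$. Here $C$ depends only on $a$.*

**(C)** *For the kernel (4) with $0<a\le2$, both $P_r$ and $P_s$ are continuous, for all $p$ and all $\varepsilon>0$. If $a<2$, $\gamma>0$ and $p\le p_0(a,\gamma)$, the width in $t$ over which either rises from 10% to 90% obeys*
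$$c\,\varepsilon^{2/(2-a)}\le\text{width}\le C\varepsilon^{2/(2-a)-\gamma} \tag{5}$$
*for small $\varepsilon$, with constants independent of $\varepsilon$.*

We prove (A) for a wider class of networks. Each cell has $D$ coordinates and the same finite list of possible linear constraints, with periodic or generic coefficients. A constraint of cell $z$ involves $z$ and at most one neighbor $z+u_i$, and at most $\Theta$ of them involve any one neighbor. Given $h$, the cells choose their constraints independently, with probabilities smooth in $y$, and constraints are only added as $y$ rises. Their mean number $\bar w(y)$ satisfies $\bar w'\le\beta$. For Ge–Se, $D=12$ and $\beta=\Theta=4$.

Take first a periodic sample. Put the possible constraints in random order, do the same for the coordinates, and make three passes.

1. Scan the constraints present at $t$, rejecting each one that depends on earlier ones. Let $r_z$ be the number rejected in cell $z$.
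2. Scan the constraints added between $t$ and $t+\Delta$, keeping those that raise the rank. Let $g_z$ be the number kept in $z$.
3. Pin each coordinate not determined by the constraints at $t+\Delta$ and the earlier coordinates. Let $f_z$ be the number of pins in $z$.

The kept constraints and the pins form an invertible square matrix. Any nonzero term of its determinant assigns each row to a distinct coordinate that the row involves. Choose such a term uniformly, and let $\theta_i(z)$ count the rows of cell $z$ assigned to $z+u_i$. Average all these quantities at fixed $h$, keeping the same symbols. Every cell receives $D$ rows, so $Y_z=\bar w(t+h_z)-r_z+f_z$ obeys
$$Y_z+g_z-D=\sum_{i=1}^3[\theta_i(z)-\theta_i(z-u_i)],\qquad 0\le g_z\le\beta\Delta,\quad 0\le\theta_i\le\Theta. \tag{6}$$

For each of these fields define a response, for example $\chi_Y(k)=\sum_z\mathbb E[\partial Y_0/\partial h_z]e^{ik\cdot z}$. Adding a constraint never reverses a rejection and never creates a pin. Hence $\partial r_0/\partial h_z\ge0$ and $\partial f_0/\partial h_z\le0$. The means of these derivatives sum over $z$ to $r'(t)$ and $f'(t+\Delta)$. Using Maxwell's relation $f=D-\mathbb E\bar w+r$, we find at *every* wavevector
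$$\mathrm{Re}\,\chi_Y(k)\ge\mathbb E\bar w'-r'(t)+f'(t+\Delta)=f'(t+\Delta)-f'(t)=:J.$$
We may assume $J>0$. Equation (6) gives $\chi_Y=-\chi_g+\sum_i(1-e^{-ik_i})\chi_{\theta_i}$. By the Cauchy–Schwarz inequality,
$$\frac{J^2}{\beta^2\Delta^2+\Theta^2\hat k^2}\le\frac{|\chi_g|^2}{\beta^2\Delta^2}+\sum_i\frac{|\chi_{\theta_i}|^2}{\Theta^2}.$$
Gaussian integration by parts, used as in [24], shows that $\int|\chi_g|^2S(dk)$ is the variance of the projection of $g_0$ on linear functions of $h$. It is therefore at most $\mathrm{Var}\,g_0\le\beta^2\Delta^2/4$. The corresponding bound for $\theta_i$ is $\Theta^2/4$. So the right side integrates to at most 1, which is (3).

For an infinite sample, round the wavevectors of $S$ to those of larger and larger periodic samples. The mode densities converge to $f$, since rank is additive over cubes up to surface terms. Inequality (3), integrated over any interval of $t$, passes to the limit. This proves (A).

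The proof of (B) takes six steps. As in Pirogov–Sinai theory [25] and in [18, 19], small inclusions of one phase in the other are absorbed into an effective field. We then tune $t$ so that large inclusions of both kinds are rare.

*Step 1: droplets.* Call two chains adjacent if their cells are at distance at most 1. Components of a set of chains refer to this adjacency. The *size* of a set is one plus its diameter. Its boundary $\partial T$ is the set of cells holding a chain that is adjacent to a chain on the other side of $T$.

For finite $H$ put $\Phi^1(H)=6k(H)-w(H)$, where $k(H)$ counts the finite clusters cut off from the skeleton by deleting $H$. If a finite $T$ contains $H$ and all chains adjacent to $H$, then
$$\Phi^\sigma(T\setminus H)=\Phi^\sigma(T)+\Phi^{1-\sigma}(H),\qquad\sigma=0,1. \tag{7}$$
To see this, note that $\rho(T)-\rho(T\setminus H)$ equals $|H|$ minus the dimension of the cycle space of $T$ projected on $H$. The cycles of the skeleton are generated by hexagons, whose chains are mutually adjacent. The difference is thus independent of $T$, and for a large cube it equals $k(H)$. This gives $\sigma=0$. Taking complements in a large cube gives $\sigma=1$. It also follows that $\Phi^1$, like $\Phi^0$, is supermodular and additive over components. Both are at most $4$ per chain.

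There is also a surface cost:
$$\Phi^\sigma(T)\le(-1)^\sigma\eta(T)-c|\partial T|. \tag{8}$$
For $\sigma=0$, consider the clusters of Ge atoms bonded by $T$. For $\sigma=1$, consider those bonded by its complement. Ignore isolated atoms. Let $j$ of the clusters be finite, and let $m$ count the missing chain ends on all of them. Fourfold coordination gives $\Phi^\sigma(T)-(-1)^\sigma\eta(T)=6j-3m/2$.

Each finite cluster has at least six missing ends. Indeed, the chains of any two types $i$ form disjoint infinite zigzag lines. If the cluster contains a chain of type 0, say, it meets one line of types $\{0,1\}$ and two of types $\{2,3\}$, and each line supplies two ends. Hence $6j-3m/2\le-m/2$. Every cell of $\partial T$ lies within a bounded distance of a missing end, which proves (8).

Call a finite set $T$ $\sigma$-*tight* if no subset has larger $\Phi^\sigma$. A $\sigma$-*droplet* is a nonempty connected $\sigma$-tight set. Unions of tight sets are tight by supermodularity, and so are components of tight sets. Raising $w$ preserves 0-droplets, and lowering $w$ preserves 1-droplets. For nonempty $T$ the number $6j-3m/2$ is a negative multiple of 3, so every droplet contains at least three non-dimers.

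*Step 2: scales and the effective field.* We may assume $a<3$. Set
$$\kappa=(a-2)/8,\qquad N=\lceil3/\kappa\rceil,\qquad b=1000N^2,\qquad\delta_\ell=\ell^{-1-3\kappa}.$$
All scales are powers of 2. Let $\ell_0$ be the least scale for which $L_0=\ell_0^{10N}$ satisfies $L_0^b\ge p^{-2}$. Thus $\ell_0\to\infty$ as $p\to0$. Constants now depend only on $a$.

Let $q^\sigma_\ell(t)$ be the probability that cell 0 meets a $\sigma$-droplet of size in $(\ell,2\ell]$. It is continuous in $t$, increasing for $\sigma=0$ and decreasing for $\sigma=1$. Because a droplet needs three non-dimers,
$$q^\sigma_\ell(t)\le CL_0^9p^3\le\tfrac12L_0^{-b}\qquad(\ell\le L_0,\ |t|\le3). \tag{9}$$

Let $\mathcal D^\sigma_\ell$ be the union of the $\sigma$-droplets of size at most $\ell$. On each of its components $T$ of size at most $\ell$, put $\phi^\sigma_\ell(e)=\Phi^\sigma(T)/|T|\in[0,4]$. Put $\phi^\sigma_\ell=0$ elsewhere. The effective field is
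$$X_\ell=\eta+\phi^1_\ell-\phi^0_\ell .$$
It is bounded and depends only on chains within distance $2\ell$. Its mean per cell, $\mu_\ell(t)$, is therefore Lipschitz in $t$ with constant $C\ell^3$.

If the component of $e$ in $\mathcal D^\sigma_\ell$ has size above $\ell$, merging droplets one at a time puts $e$ in a droplet of size in $(\ell,2\ell]$. Consequently $X_{2\ell}(e)=X_\ell(e)$ unless a droplet of such a size comes within distance $\ell$ of $e$.

Suppose that $q^0_\ell(t),q^1_\ell(t)\le\ell^{-b}$ for $\ell_0\le\ell<\lambda$. By this and the count behind (9), a cell meets a droplet of size at most $\lambda$ with probability $O(p^2)$. Hence
$$\mu_\lambda=4\,\mathbb E\eta_e+O(p^2),\qquad|\mu_\lambda-\mu_d|\le Cd^{3-b}\quad(\ell_0\le d\le\lambda). \tag{10}$$

Steps 3–5 prove the following implication. Let $L\ge L_0$ and $|t|\le2$, and let $\lambda$ be the largest scale not exceeding $L^{1/(10N)}$. Assume that
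$$q^0_\ell(t+2\delta_\ell)\le\ell^{-b},\qquad q^1_\ell(t-2\delta_\ell)\le\ell^{-b}\qquad(\ell_0\le\ell\le\lambda). \tag{11}$$
Then, for either $\sigma$,
$$(-1)^\sigma\mu_\lambda(t)\le L^{-1-\kappa}\quad\Longrightarrow\quad q^\sigma_L(t)\le\tfrac12L^{-b}. \tag{12}$$

*Step 3: bad regions are sparse.* Let $h^\ell$ be the field with $K$ cut off at distance $\ell$. Let $w^{\ell,\pm}$ be the bar numbers computed from $t+h^\ell\pm\delta_\ell$ and the same $U$. For $\ell\ge\ell_0$, call a cell $z$ $\ell$-*bad* in any of the following cases:

- (i) $|h^{2\ell}_z-h^\ell_z|>\delta_\ell/2$.
- (ii) $\ell\le\lambda$, and $z$ meets a 0-droplet of $w^{\ell,+}$, or a 1-droplet of $w^{\ell,-}$, of size in $(\ell,2\ell]$.
- (iii) $\ell=\ell_0$, and $z$ holds a non-dimer of $w^{\ell,+}$ or $w^{\ell,-}$.
- (iv) For some scale $d\in[\ell_0,\ell^{1/N}]$, some configuration between $w^{\ell,-}$ and $w^{\ell,+}$ has $|X_d(Q)-\mu_d\ell^3|>\ell^{2-\kappa}$. Here $Q$ is the cube of side $\ell$ with lowest corner $z$.

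Badness depends only on $\xi$ and $U$ within distance $4\ell$. The increment in (i) has standard deviation at most $C\ell^{-1-4\kappa}$, so (i) has probability at most $2e^{-c\ell^{2\kappa}}$. At a cell where (i) occurs at no scale $\ge\ell$, the true $w$ lies between $w^{\ell,-}$ and $w^{\ell,+}$. These in turn lie between the true configurations at $t-2\delta_\ell$ and $t+2\delta_\ell$. By (11), case (ii) has probability at most $2\ell^{-b}+e^{-\ell^\kappa}$. Case (iii) has probability $O(p)$, which is much less than $\ell_0^{-b}$.

For (iv), only $C\ell^3$ chains matter, and each changes $X_d(Q)$ by at most $Cd^3\le C\ell^\kappa$. By a Chernoff bound, $w^{\ell,+}$ and $w^{\ell,-}$ differ on at most $C\ell^{2-3\kappa}$ of them, except with probability $e^{-\ell}$. When the true configuration is bracketed, passing to it thus costs at most $C\ell^{2-2\kappa}$.

For the true configuration at fixed $h$, the bounded-differences inequality gives a deviation $\ell^{2-\kappa}/3$ probability at most $2e^{-c\ell^{1-4\kappa}}$. The conditional mean is a Lipschitz function of $\xi$, with squared constant at most
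$$C\ell^{2\kappa}\sum_{|z|,|z'|\le C\ell}|\mathbb E\,h_zh_{z'}|\le C\ell^{2\kappa+6-a}=C\ell^{4-6\kappa}.$$
By Gaussian concentration it deviates by $\ell^{2-\kappa}/3$ with probability at most $2e^{-c\ell^{4\kappa}}$. Altogether, a cell is $\ell$-bad with probability at most $3\ell^{-b}$, and at most $e^{-\ell^\kappa}$ if $\ell>\lambda$.

Call a cell $\ell$-*tainted* if it lies within $\ell^{2N}$ of an $\ell$-bad cell. This has probability at most $\ell^{7N-b}$, independently for cells mutually more than $3\ell^{2N}$ apart. Let $\Lambda$ be a cube of side $8L$ centered at the origin, and let $M=\lceil(\ln L)^2\rceil$. We claim that two things hold with probability at least $1-L^{-b}/2$. First, no cell of $\Lambda$ is tainted at a scale above $\lambda$. Second, for $\ell_0\le\ell\le\lambda$, every connected set of $n$ cells in $\Lambda$ contains at most
$$C\ell^{6N}\,(M+n\ell^{-b/4}) \tag{13}$$
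$\ell$-tainted cells.

The first statement is a union bound. For the second, traverse the set by a walk of at most $2n$ steps, and cut the walk into stretches of $M\ell^{b/4}$ steps. It suffices that no stretch visits $M$ tainted cells mutually more than $3\ell^{2N}$ apart. The number of possible sequences of such cells, in order of visit, is at most
$$|\Lambda|\,e^M\Big(\sum_ze^{-|z|\ell^{-b/4}}\Big)^{M-1}\le|\Lambda|\,(C\ell^{3b/4})^M.$$
Each sequence is tainted with probability at most $\ell^{(7N-b)M}$. The failure probability is thus at most $|\Lambda|e^{-M}$ per scale, which proves the claim.

We work on this event in steps 4 and 5. Let $\ell(z)$ be the largest scale at which $z$ is tainted, or 0 if there is none. If $\ell(z)<\ell$ and $\ell_0\le\ell\le\lambda$, no true droplet of size in $(\ell,2\ell]$ comes within $\ell^{2N}/2$ of $z$. If $\ell(z)=0$, all chains within $\ell_0^{2N}/4$ of $z$ are dimers and have $X_\lambda=0$.

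*Step 4: what a large droplet requires.* Suppose that a $\sigma$-droplet $\omega$ of size in $(L,2L]$ meets cell 0. Form $A$ by adding to $\omega$ the components of its complement that have size at most $\lambda$.

The cycles of the adjacency graph are generated by triangles. In such a graph, the boundary of a connected set with connected complement is connected [26]. Apply this to each remaining component of the complement of $\omega$. It follows that every component of $\partial A$ has more than $\lambda$ cells, and that $|\partial A|>L$.

Call a component of $\mathcal D^0_\lambda$ or $\mathcal D^1_\lambda$ *small* if its size is at most $\lambda$. Let $\omega'$ be the union of $\omega$ with the small components of $\mathcal D^\sigma_\lambda$ contained in $A$. This set is tight, so $\Phi^\sigma(\omega')$ is at least the sum of $\Phi^\sigma$ over those components.

On the other hand, (7) gives $\Phi^\sigma(\omega')=\Phi^\sigma(A)+\Phi^{1-\sigma}(H)$, with $H=A\setminus\omega'$. A subset of $H$ that maximizes $\Phi^{1-\sigma}$ is tight and has components of size at most $\lambda$, so it lies in $\mathcal D^{1-\sigma}_\lambda$. Its part in a small component $T$ contributes at most $\Phi^{1-\sigma}(T)$. Its other chains contribute at most 4 each, and lie in cells with $\ell(z)=\lambda$.

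A small component lying partly in $A$ and partly outside meets some $z\in\partial A$. Being a droplet, it has size at most $2\ell(z)$. Combining the two bounds on $\Phi^\sigma(\omega')$ with (8), we obtain
$$c|\partial A|\le(-1)^\sigma X_\lambda(A)+C\sum_{z\in\partial A}\ell(z)^3+C\,\#\{z\in\Lambda:\ell(z)=\lambda\}. \tag{14}$$

*Step 5: the field cannot pay for the surface.* Let $A^\circ$ be the set of cells whose four chains all lie in $A$. Replacing $A$ by $A^\circ$ in $X_\lambda(A)$ costs only another multiple of the middle term of (14). Since $|A^\circ|\le2L|\partial A|$, the hypothesis in (12) bounds the contribution of the mean by $2L^{-\kappa}|\partial A|$.

It remains to bound the sum over $A^\circ$ of the centered cell field $\tilde X=X_\lambda-\mu_\lambda$. Subdivide $\Lambda$ dyadically. Let $\alpha_Q$ be the density of $A^\circ$ in a cube $Q$, and let $\hat Q$ be the parent of $Q$. Then
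$$\tilde X(A^\circ)=\alpha_\Lambda\tilde X(\Lambda)+\sum_{Q\ne\Lambda}(\alpha_Q-\alpha_{\hat Q})\tilde X(Q).$$
For $Q$ of side $s$, the discrete $\ell^1$ Poincaré inequality gives $|\alpha_Q-\alpha_{\hat Q}|\le Cs^{-2}|\partial A\cap\hat Q|$. Also $\alpha_\Lambda\le CL^{-2}|\partial A|$. Thus
$$|\tilde X(A^\circ)|\le C\sum_{z\in\partial A}\ \sum_{s\le8L}s^{-2}\max_Q|\tilde X(Q)|, \tag{15}$$
where the maximum is over cubes of side $s$ within distance $2s$ of $z$.

Fix $z$ and $s$, and let $s_*$ be the largest scale not exceeding $s^{1/N}$. Suppose that $s_*\ge\ell_0$ and $s_*>\ell(z)$, and put $d=\min(s_*,\lambda)$. By steps 2 and 3, $X_\lambda=X_d$ on $Q$. Since $z$ is untainted at all scales $\ge s$, case (iv) and (10) give
$$|\tilde X(Q)|\le s^{2-\kappa}+s^3|\mu_d-\mu_\lambda|\le2s^{2-\kappa}.$$
For the remaining $s$ there are two cases. If $\ell(z)=0$, then $s<\ell_0^N$ and $X_\lambda=0$ on $Q$, so $|\tilde X(Q)|\le Cps^3$. Otherwise $s<(2\ell(z))^N$, and we use $|\tilde X(Q)|\le Cs^3$. The inner sum in (15) is therefore at most $C\ell_0^{-\kappa}+C\ell(z)^N$. For small $p$, (14) becomes
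$$|\partial A|\le C\sum_{z\in\partial A}\ell(z)^N+C\,\#\{z\in\Lambda:\ell(z)=\lambda\}.$$

For scales $\ell<L^{12/b}$, apply (13) to each component of $\partial A$. For the larger scales, which include $\lambda$, apply it to all of $\Lambda$. The right side is then at most
$$C|\partial A|\left(\frac{ML^{84N/b}}{\lambda}+\ell_0^{7N-b/4}\right)+CM\lambda^{7N}.$$
Here $84N/b=0.084/N$, $\lambda\ge L^{0.1/N}/2$ and $\lambda^{7N}\le L^{0.7}$. Since $|\partial A|>L$, the whole expression is less than $|\partial A|$ for small $p$, uniformly in $L\ge L_0$. This contradiction excludes $\omega$ and proves (12).

*Step 6: tuning the composition.* Let $I_L$ be the set of $t\in[-1,1]$ such that
$$q^0_\ell(t+3\delta_\ell)\le\ell^{-b},\qquad q^1_\ell(t-3\delta_\ell)\le\ell^{-b}\qquad(\ell_0\le\ell\le L).$$
It is a closed interval, and $I_{L_0}=[-1,1]$ by (9).

Take $t\in I_L$ with $\mu_L(t)\le0$. For $L_0\le L'\le2L$, put $t'=t+3\delta_{L'}$, and let $\lambda$ correspond to $L'$. Condition (11) holds at $t'$, because $3\delta_{L'}\le\delta_\lambda$. Moreover, by step 2,
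$$\mu_\lambda(t')\le C\lambda^{3-b}+C\lambda^3\delta_{L'}\le L'^{-1-\kappa}.$$
By (9) and (12), all the $q^0$ conditions up to scale $2L$ therefore hold *strictly* at $t$. Likewise, all the $q^1$ conditions do so if $\mu_L(t)\ge0$.

At the right end of $I_L$, either a $q^0$ condition is an equality or $t=1$. In the first case $\mu_L>0$ by what we have just shown. In the second, $\mu_L>0$ by (10): the mean of $\eta_e$ given $y$ is odd and increasing, and $h$ is symmetric, so $\mathbb E\eta_e\ge cp$. Similarly, $\mu_L<0$ at the left end. Hence $\mu_L$ vanishes at some point of $I_L$, and that point belongs to $I_{2L}$.

The nested intervals thus share a point $t_c$. At $t_c$, a cell meets a droplet of any size and either kind with probability $O(p^2)$.

If a dimer has $\nu_e\le3$ in a free cube, one more bar on it raises $R$. By (1), it then lies in a maximizer of $\Phi^0$, and hence in a 0-droplet. If a dimer has $\nu_e\ge3$ in a fused cube, removing one of its bars leaves $R$ unchanged. Some maximizer then omits it and contains the exterior, so by (7) the dimer lies in a 1-droplet. Non-dimers have probability $O(p)$. At $t_c$, therefore, the free limit has $P_r\le Cp$ and the fused limit has $P_s\ge1-Cp$. Both limits increase with $t$ and agree almost everywhere. This proves (B).

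We turn to (C). The integral in (3) equals $\frac1{16}\sum_z\mathbb E[h_0h_z]\,G_\Delta(z)$, where $G_\Delta$ is the lattice Green function of mass $\Delta$. This function is positive, and is at least $c/(1+|z|)$ for $|z|\le1/\Delta$. For small $\Delta$, the integral is thus at least $c\varepsilon^2\Delta^{a-2}$ if $a<2$, and at least $c\varepsilon^2\ln(1/\Delta)$ if $a=2$. On the other hand, (2) gives
$$f'(t+\Delta)-f'(t)\ge4\sum_{j=3,4}\mathbb E\big[\pi_j'(t+h_0)\,\mathbf 1\{\nu_e(t+\Delta)<j\le\nu_e(t)\}\big]-C\Delta. \tag{16}$$
The probabilities of the two events in (16) are the increments of $P_s$ and $P_r$. A jump in either would keep the right side bounded away from zero as $\Delta\to0$, contradicting (3). Both fractions are therefore continuous.

For the upper bound in (5), choose $a'\in(2,3)$ with $a'/(a'-a)\ge2/(2-a)-\gamma$. Cut off the kernel (4) at $1+|z|=\varepsilon^{-2/(a'-a)}$. The truncated kernel satisfies (B) with exponent $a'$, and so has a transition point $t_c$. By (2) and the Cauchy–Schwarz inequality, the truncated model has $r'\le Cp^{3/2}$ on $[-2,t_c)$ and $-f'\le Cp^{3/2}$ on $(t_c,2]$.

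The discarded field has standard deviation $s\le C\varepsilon^{a'/(a'-a)}$. One bar changes the rank by at most one, so restoring this field changes $f$ and $r$ by at most $Cs$. Integrating (2) over a length $\Delta\le1$ on each side of $t_c$ gives, for the full model,
$$\max\{P_r(t_c-\Delta),\ 1-P_s(t_c+\Delta)\}\le C\sqrt p+\frac{Cs}{p\Delta}+\mathrm{Prob}(|h_0|>1).$$
For small $p$ and $\varepsilon$, this is below 10% when $\Delta$ is a large multiple of $s/p$. That proves the upper bound, and places both transitions in $[-2,2]$. If either fraction rises by 80% over a length $\Delta$ there, (16) and (3) give $cp-C\Delta\le C\Delta^{1-a/2}/\varepsilon$. This is the lower bound, and (C) is proved.

So far rigidity and stress arrive together. They separate under a version of the stress-avoiding rule of Thorpe et al [8]. In a large periodic sample, the network of Se trimers is stress-free by (1). The network of single Se bridges is rigid, since the skeleton is 4-edge-connected. Pass from the first to the second by shortening chains in the order set by $t$, but postpone every move that would create a redundant constraint. This ends in an isostatic set of bars $B$. Then carry out the postponed moves in their original order.

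If $G_t$ is the set of bars at $t$ in the original model, the two stages are $G_t\cap B$ and $G_t\cup B$. The first is stress-free and has the same span as $G_t$, hence the same rigid chains. The second is rigid, contains $G_t$, and has the same number of redundancies, hence the same stressed chains. The two stages have $12-f(t)$ and $12+r(t)$ bars per cell, and a mean of $W$ bars per cell corresponds to $x=2/(22-W)$.

Both $f$ and $r$ are strictly monotone, and hence positive. Indeed, converting a large cube from trimers to single bridges adds eight bars per cell but only four units of rank per cell, up to surface terms. Some step is therefore independent even with a fused exterior, and some step is redundant even with a free one. These configurations have positive probability, so (2) gives $f'<0<r'$.

Under the hypotheses of (B), the fraction of rigid chains thus jumps from $O(p)$ to $1-O(p)$ at a composition $x_1$. The fraction of stressed chains makes the same jump at a composition $x_2$, and
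$$x_1=\frac{2}{10+f(t_c)}<20\%<\frac{2}{10-r(t_c)}=x_2 .$$
This is an intermediate phase with two vertical walls. Under the hypotheses of (C), neither wall has a jump larger than the fraction of non-dimers in $G_t$.

The bearing on experiment needs a qualification. Our model has a fixed skeleton and no edge-sharing tetrahedra. Its window is narrow for small $p$, and we do not derive the measured edges of 19.5% and 26% [1]. Inequality (3), however, needs no small parameter. For macroscopic heterogeneity of standard deviation $s$ it reads $J\le\beta\Delta/s$, a quantitative form of the sloping walls described in [1, 2].

The inequality also reaches wavelengths that Raman profiling cannot resolve. As an illustration, take $y$ to be the local Ge fraction, with ten atoms per cell. Replacing a Se atom by Ge adds five constraints, so $\beta=50$; we keep $\Theta=4$. Suppose that a step of width $\Delta x=0.6\%$ is the loss of the full Maxwell slope, $J=\beta$, in a network of the class treated in (A). Then (3) limits the combined variance of all modes with $\hat k\le0.075$ to $2(\Delta x)^2$. For cells about 0.7 nm across, this is a root-mean-square spread below 0.85% at wavelengths down to roughly 60 nm.

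In summary, the abruptness of the elastic transitions is limited by the integral of $S(k)/k^2$. In a three-dimensional Ge–Se network with strong chemical order, this limit gives the exact threshold among power-law correlations. Correlations that decay faster than the inverse square of distance leave the rigidity and stress transitions perfectly sharp, while inverse-square or slower decay rounds them at any amplitude.
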